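\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\underline{\textbf{#1}: #2.}\ }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}

\title[Cubic derivative NLS without spatial decay]
{Global existence without spatial decay for cubic derivative nonlinear
Schr\"odinger equations in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study one-dimensional Schr\"odinger equations with a cubic nonlinearity of
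derivative type, for small data in the unweighted space $H^3$. We show that the
dissipative condition known from the theory of localized data still gives
global existence, provided that the equation is defocusing wherever the
dissipation vanishes. Gauge invariance is not required; the terms violating it
are further restricted only if the zero frequency is undamped. Strict
dissipation makes the zero solution asymptotically stable in $H^3$. Without the
defocusing condition, solutions of size $\eps$ stay small for a time of order
$\eps^{-8}$, and we show by examples that this is optimal.
\end{abstract}
\maketitle

\section{Introduction and the main results}

We are interested in the long-time behavior of the solution to
\begin{equation}\label{nls}
 \left\{\begin{array}{cl}
 i\pa_t u+\frac12\pa_x^2u=N(u,\pa_xu), & t>0,\ x\in\R,\\
 u(0,x)=\varphi(x), & x\in\R,
 \end{array}\right.
\end{equation}
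when $\varphi$ is small in the Sobolev space $H^3(\R)$ and nothing more is known
about its decay as $|x|\to\infty$. Here $N$ is a homogeneous cubic polynomial in
$(u,\cc u,u_x,\cc{u_x})$ with complex coefficients. As in \cite{HN,SS}, we rule
out the monomials $u^3$, $|u|^2\cc u$, $\cc u^3$ by assuming
\begin{equation}\label{weak}
 N(e^{i\theta},0)=e^{i\theta}N(1,0),\qquad\theta\in\R.
\end{equation}
We write $N=G+F$, where
\[
 G=\lambda_1|u|^2u+\lambda_2|u|^2u_x+\lambda_3u^2\cc{u_x}
  +\lambda_4|u_x|^2u+\lambda_5\cc u u_x^2+\lambda_6|u_x|^2u_x
\]
is the gauge-invariant part. Every monomial in $F$ contains a derivative. The
self-interaction of a wave of frequency $\xi$ is described by
\[
 \nu(\xi)=G(1,i\xi)=\lambda_1+i(\lambda_2-\lambda_3)\xi
 +(\lambda_4-\lambda_5)\xi^2+i\lambda_6\xi^3 .
\]

We first recall what is known for $\varphi=\eps\psi$, where $\eps$ is small and
$\psi\in H^3$ is localized in the sense that $\jb{x}\psi\in H^2$,
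$\jb{x}=\sqrt{1+x^2}$.
\begin{itemize}
\item[(i)] The solution is global and decays like $t^{-1/2}$ in $L^\infty$
(see \cite{HN,HNS}) under the dissipative condition
\begin{equation}\tag{A}\label{A}
 \im\nu(\xi)\le0\quad\text{for all }\xi\in\R.
\end{equation}
\item[(ii)] If moreover $\im\nu\not\equiv0$, its $L^2$ norm tends to zero at a
logarithmic rate (see \cite{LNSS1,LNSS2}).
\item[(iii)] For general $\nu$, Sagawa and Sunagawa \cite{SS} proved that the
lifespan $T_\eps$ satisfies
$\liminf_{\eps\to+0}\eps^2\log T_\eps\ge
\bigl(2\sup_\xi|\hat\psi(\xi)|^2\im\nu(\xi)\bigr)^{-1}$.
\end{itemize}
All these results reduce \eqref{nls} to an ordinary differential equation for
each frequency by means of the operator $x+it\pa_x$. The decay assumption was
lowered in \cite{SS} to the level stated above, but this approach cannot
dispense with it.

Data without decay were first handled by Ifrim and Tataru. They conjectured that
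small solutions of one-dimensional cubic flows are global in the defocusing
case, and stay small for a time $\eps^{-8}$ in the focusing case. They proved
this for semilinear \cite{IT1,IT2} and quasilinear \cite{IT3} Schr\"odinger
equations; see \cite{IT4,IMT} for other dispersion relations and for rougher
data. However, their theory assumes two properties which most of the equations
covered by (i) do not have:
\begin{itemize}
\item the cubic term is gauge-invariant, that is, $F=0$;
\item the cubic term is conservative, which requires in particular that
$\im\nu\equiv0$.
\end{itemize}
In fact, to our knowledge, global existence for small unweighted data has not
been known even for the simple dissipative terms $-i|u_x|^2u$ and
$-i|u|^2u+u_x^3$.

Our aim is to find out what remains of (i) and (ii) when the weight is removed.
We need one assumption on $F$, which is void if $F=0$ or if $\im\nu(0)<0$:
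\begin{equation}\tag{Z}\label{Z}
 \text{if $\im\nu(0)=0$, then $F$ depends only on $(u_x,\cc{u_x})$.}
\end{equation}
Our main result is the following.

\begin{thm}\label{thm_main}
Let $N$ satisfy \eqref{weak}, \eqref{A}, \eqref{Z} and one of the following:
\begin{itemize}
\item[(D1)] $\re\nu(\xi)>0$ at every real zero $\xi$ of $\im\nu$, if there is any;
\item[(D2)] $F=0$, $\im\nu\not\equiv0$, and $\nu$ has a real zero.
\end{itemize}
Then there are $\eps_0,C>0$ such that, whenever
$\|\varphi\|_{H^3}\le\eps\le\eps_0$, the problem \eqref{nls} has a unique
solution $u\in C([0,\infty);H^3)$. It satisfies
\[
 \sup_{t\ge0}\|u(t)\|_{H^3}+\|u\|_{L^8((0,\infty)\times\R)}\le C\eps,
 \qquad \lim_{t\to\infty}\|u(t)\|_{W^{2,\infty}}=0 .
\]
If $\im\nu(\xi)<0$ for all $\xi\in\R$, then also $\|u(t)\|_{H^3}\to0$ as
$t\to\infty$.
\end{thm}

Thus \eqref{weak} and $\im\nu<0$ alone imply that zero is asymptotically stable
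in $H^3$, however large the coefficients of $F$ may be. For gauge-invariant $N$
satisfying \eqref{A} and $\im\nu\not\equiv0$, the theorem only asks that $\nu$
takes no negative real value. It also gives cases of the Ifrim--Tataru
conjecture without gauge invariance, such as $N=|u|^2u+u_x^3$.

The conditions on $\re\nu$ have no counterpart in (i). The next two theorems
show what happens without them.

\begin{thm}\label{thm_life}
Let $N$ satisfy \eqref{weak}, \eqref{A} and \eqref{Z}. Then there are
$\eps_0,c,C>0$ such that, whenever $\|\varphi\|_{H^3}\le\eps\le\eps_0$, the
solution exists on $[0,c\eps^{-8}]$ and satisfies $\|u(t)\|_{H^3}\le C\eps$
there.
\end{thm}

\begin{thm}\label{thm_inst}
Let
\[
 N=-|u|^2u+\lambda_4|u_x|^2u+\lambda_5\cc u u_x^2+\lambda_7|u|^4u,
 \qquad \im(\lambda_4+\lambda_5+4\lambda_7)>0 .
\]
Then there are $\delta_0,C>0$ with the following property. For every small
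$\eps>0$ there is a Schwartz function $\varphi$ with
$\|\varphi\|_{H^3}\le\eps$ whose solution satisfies $\|u(t)\|_{L^2}\ge\delta_0$
at some time $t\le C\eps^{-8}$.
\end{thm}

For example, let $N=\pm|u|^2u+i\cc uu_x^2$, so that $\nu=\pm1-i\xi^2$. By (i)
and (ii), small localized solutions decay for both signs. In $H^3$, however,
zero is stable for the plus sign and unstable for the minus sign. The quintic
term is allowed in Theorem \ref{thm_inst} only because $N=-|u|^2u+i|u|^4u$
satisfies the hypotheses of \cite[Theorem 3]{IT3}, so that the time $\eps^{-8}$
found there is optimal too. Such optimality was conjectured for generic focusing
flows in \cite{IT2}.

We mention some limits of these results. We do not know whether \eqref{Z} can be
dropped. Theorem \ref{thm_inst} concerns a specific family, and it asserts
instability, not blow-up. Unlike \cite{IT3}, we treat neither quasilinear terms
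nor minimal regularity.

We borrow from \cite{IT1,IT2,IT3} the general scheme, namely frequency-localized
balance laws with quartic corrections, combined with the interaction Morawetz
identity of \cite{CGT,PV} and with frequency envelopes \cite{Tao}. We also take
from there the use of narrow frequency blocks and of the sextic term as a source
of $L^6$ bounds. What we add is a signed dissipative density in each balance
law, which replaces the defocusing condition at damped frequencies, and a
division of the symbols coming from $F$.

The paper is organized as follows. Section \ref{sec_bal} contains a lemma on
scalar balance laws, and Section \ref{sec_pre} collects the tools related to the
Schr\"odinger operator. The a priori estimate is derived in Section
\ref{sec_apr}. Theorems \ref{thm_main} and \ref{thm_life} are proved in Section
\ref{sec_proof}, and Theorem \ref{thm_inst} in Section \ref{sec_inst}. An
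algebraic lemma is proved in the appendix.

\section{A lemma on balance laws}\label{sec_bal}

Let $J$ be a time interval. We consider real functions
$a\in C^1(J;L^1\cap L^\infty)$, $f\in C(J;W^{1,1})$ and $s\in L^1(J\times\R)$
satisfying $\pa_ta+\pa_xf=s$, and we put
\[
 [a]=\sup_{t\in J}\|a(t)\|_{L^1}+\|s\|_{L^1(J\times\R)}.
\]
The first part of the next lemma is the div--curl form of the interaction
Morawetz identity (cf.\ \cite{Zhou}). The second uses the classical logarithmic
cut-off in the plane.

\begin{lem}\label{lem_bal}
{\rm(1)} If $J$ is compact and $(\tilde a,\tilde f,\tilde s)$ is another such
triple, then
\[
 \Bigl|\iint_{J\times\R}(f\tilde a-a\tilde f)\,dxdt\Bigr|\le2[a][\tilde a].
\]
{\rm(2)} If $J=[0,\infty)$ and $a,f\in L^2(J\times\R)$, then
$\int a(t,x)\,dx\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
For (1), integrate over $J$ the identity
\[
 \frac{d}{dt}\iint_{x>y}a(x)\tilde a(y)\,dxdy
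 =\int(f\tilde a-a\tilde f)\,dx
 +\iint_{x>y}\bigl(s(x)\tilde a(y)+a(x)\tilde s(y)\bigr)dxdy .
\]
For (2), take a smooth $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and put $\zeta_R=\zeta(\log\sqrt{t^2+x^2}/\log R)$. Then
$\|\nabla\zeta_R\|_{L^2}^2\le C/\log R$, so that
\[
 \int a(0)\zeta_R\,dx+\iint s\zeta_R\,dxdt
 =-\iint(a\pa_t\zeta_R+f\pa_x\zeta_R)\,dxdt\to0
\]
as $R\to\infty$. The left-hand side converges to $\int a(0)\,dx+\iint s\,dxdt$,
which is the limit in question.
\end{proof}

\section{Preliminaries related to the Schr\"odinger operator}\label{sec_pre}

We write $\op L=i\pa_t+\frac12\pa_x^2$, $D=-i\pa_x$ and $f^h(x)=f(x+h)$. Until
the end of Section \ref{sec_proof} we assume \eqref{weak}, \eqref{A} and
\eqref{Z}, and the constants implicit in $\lesssim$ and $\sim$ depend only on
$N$.

\subsection{Quadratic densities}
Let
\[
 \rho_0[f]=|f|^2,\qquad \rho_1[f]=\im(\cc ff_x),\qquad
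 \rho_2[f]=|f_x|^2-\tfrac14\pa_x^2|f|^2 .
\]
If $\op Lf=g$, then
\begin{equation}\label{law}
 \pa_t\rho_n[f]+\pa_x\rho_{n+1}[f]=S_n[f,g],\qquad n=0,1,
\end{equation}
where $S_0[f,g]=2\im(\cc fg)$ and $S_1[f,g]=\re(\cc gf_x-\cc fg_x)$. Direct
expansion gives, for any $f$ and $g$,
\begin{gather}
 \int\bigl(\rho_2[f]\rho_0[g]+\rho_0[f]\rho_2[g]-2\rho_1[f]\rho_1[g]\bigr)dx
 =\int|\pa_x(f\cc g)|^2dx,\label{mor}\\
 |f_xg-fg_x|^2=|\pa_x(f\cc g)|^2-\pa_x|f|^2\,\pa_x|g|^2,\label{wro}\\
 |f_xg|^2\le|\pa_x(f\cc g)|^2+2|ff_x||gg_x|.\label{semi}
\end{gather}

\subsection{Frequency decomposition}
Take a smooth $\chi\ge0$ supported in $[-1,1]$ with
$\sum_{k\in\Z}\chi(y-k)^6=1$, and an integer $L\ge100$. For $k\in\Z$ we set
\begin{gather*}
 \chi_k(\xi)=\chi(L\arsinh\xi-k),\qquad p_k=\chi_k^6,\qquad P_k=p_k(D),\\
 I_k=\{\xi:\ |L\arsinh\xi-k|\le1\},\qquad \mu_k=e^{|k|/L}.
\end{gather*}
Then $\jb{\xi}\sim\mu_k$ on $I_k$, and the distance between $I_k$ and $I_l$ is
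$\gtrsim\mu_k+\mu_l$ if $|k-l|\ge3$. We write $l\approx k$ if
$\bigl||l|-|k|\bigr|\le3L$, and
\[
 u_k=P_ku,\qquad v_k=\sum_{l\approx k}u_l .
\]

\begin{lem}\label{lem_pair}
Suppose that $\pm\xi_1\pm\xi_2\pm\xi_3\pm\xi_4=0$ for some signs and some
$\xi_j\in I_{k_j}$. Then either $k_i\approx k_j$ for all $i,j$, or the four
indices split into two pairs such that in each pair the indices differ by at
least $3$, and one of them, $l$, satisfies $\mu_l\gtrsim\max_j\mu_{k_j}$.
\end{lem}

\begin{proof}
Arrange $k_1\le k_2\le k_3\le k_4$ and take the pairs $(k_1,k_3)$, $(k_2,k_4)$.
The two largest of the $\mu_{k_j}$ are attained in different pairs, and they are
comparable because of the linear relation. If the indices in one pair differ by
at most $2$, then three of the $\xi_j$ are within $0.03\jb{\xi_*}$ of a common
point $\xi_*$. The remaining one is then within $0.09\jb{\xi_*}$ of $\pm\xi_*$
or $\pm3\xi_*$. Since $e^{|y|}/2\le\jb{\sinh y}\le e^{|y|}$, this gives the
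first alternative.
\end{proof}

Because $\im\nu$ is a real polynomial of degree at most three, \eqref{A} leaves
three possibilities: $\im\nu<0$ everywhere, $\im\nu\equiv0$, or
\begin{equation}\label{double}
 \im\nu(\xi)=-\alpha(\xi-\xi_0)^2,\qquad\alpha>0.
\end{equation}
We call $k$ \emph{damped} if $\im\nu<0$ on $I_k$, and \emph{neutral} otherwise.
We fix $L$ so large that $0,\pm1$ are damped if $\im\nu(0)<0$, and that
$\re\nu>0$ on every neutral $I_k$ if (D1) holds. Let $d\le3$ be the degree of
$\nu$ ($d=0$ if $\nu\equiv0$). Note that $|\im\nu|\gtrsim1$ on damped $I_k$, and
that (D1) implies $\re\nu\sim\mu_k^d$ on neutral $I_k$.

We define $w_k=W_k(D)u$ and $z_k=Z_k(D)u$ by the real multipliers
\[
 \begin{array}{ll}
 W_k=Z_k=\chi_k^3|\im\nu|^{1/4}&\text{if $k$ is damped},\\[1mm]
 W_k=\chi_k^3,\quad Z_k=\sqrt\alpha\,(\xi-\xi_0)\chi_k^3&\text{if $k$ is neutral},
 \end{array}
\]
where $Z_k=0$ if $\im\nu\equiv0$. In all cases $W_k^2Z_k^2=-p_k^2\im\nu$. The
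dissipative densities are
\[
 K_{k,n}=2|z_k|^2\rho_n[w_k],\qquad n=0,1 .
\]
Observe that $K_{k,0}\ge0$.

\subsection{Multilinear forms}
Put $z^{[1]}=z$ and $z^{[-1]}=\cc z$. Given signs
$\iota_1,\dots,\iota_N\in\{\pm1\}$ and a symbol $m$, we define
\[
 \Lambda[m](f_1,\dots,f_N)(x)=(2\pi)^{-N/2}\int m(\xi_1,\dots,\xi_N)
 \prod_j\bigl(\hat f_j(\xi_j)e^{ix\xi_j}\bigr)^{[\iota_j]}\,d\xi_1\cdots d\xi_N .
\]
With $\Delta=\sum\iota_j\xi_j$ and $\Omega=\sum\iota_j\xi_j^2$, we have
$\pa_x\Lambda[m]=\Lambda[i\Delta m]$ and
\begin{equation}\label{dt}
 \pa_t\Lambda[m]=\Lambda[-\tfrac i2\Omega m]
 +\sum_j\Lambda[m](f_1,\dots,-i\op Lf_j,\dots,f_N).
\end{equation}
The density $\rho_n$ has the signs $(1,-1)$ and the symbol
$((\xi_1+\xi_2)/2)^n$.

We say that $m$ has \emph{weight} $X$ if, on the frequency supports of the
arguments, it is the Fourier transform of a measure of total variation
$\lesssim X$. Then $\Lambda[m]$ is a superposition of products of translates of
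the $f_j^{[\iota_j]}$, of total mass $\lesssim X$. When the arguments have
frequencies $O(\mu_k)$, we say that $m$ is \emph{of order $r$} if it is smooth
and its derivatives of order $j$ are $O(\mu_k^{r-j})$ on every ball of radius
$O(\mu_k)$ about the origin. Such a symbol has weight $\mu_k^r$. The following
facts will be used repeatedly.
\begin{itemize}
\item A factor $\xi_i-\xi_j$ in the symbol replaces the product of the $i$-th
and $j$-th arguments by a null form. Its space-time $L^2$ norm is at most
$\op N(f_i,f_j)$, where
\[
 \op N(f,g)=\sup_{h\in\R}\bigl(\|\pa_x(f\cc{g^h})\|_{L^2}
 +\|f_xg^h-fg^h_x\|_{L^2}\bigr).
\]
\item If a symbol of order $r$ vanishes on the \emph{diagonal}
$\xi_1=\dots=\xi_N$, then by Taylor's formula it equals
$\sum_j(\xi_j-\xi_1)m_j$ with $m_j$ of order $r-1$.
\item If $\sigma:=\sum\iota_j\ne0$, then
\begin{equation}\label{charge}
 \sigma\xi_j=\Delta+\sum_i\iota_i(\xi_j-\xi_i).
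\end{equation}
\end{itemize}
For quartic forms we also write
\[
 \Pi_1=(\xi_1-\xi_2)(\xi_3-\xi_4),\qquad \Pi_2=(\xi_1-\xi_4)(\xi_3-\xi_2).
\]
Each of these produces a product of two null forms.

\begin{lem}\label{lem_div}
For $k\in\Z$ and $n=0,1$, the function
$S_n[u_k,P_kN(v_k,\pa_xv_k)]+K_{k,n}$ is the real part of a sum of boundedly
many forms $\Lambda[m^n](v_k,v_k,v_k,v_k)$ with
\begin{equation}\label{div}
 m^n=i\Delta r^n-\tfrac i2\Omega b^n+\Pi_1q_1^n+\Pi_2q_2^n+e^n .
\end{equation}
Here $n$ is an index, $r^n$ has weight $\mu_k^{2+n}$, and $b^n,q_1^n,q_2^n$ have
weight $\mu_k^{1+n}$. Moreover:
\begin{itemize}
\item[(1)] One of the forms has the signs $(1,-1,1,-1)$. For it $e^n=0$, the
symbols $r^n$ and $b^n$ are of order $2+n$ and $1+n$, and at
$(\xi,\xi,\xi,\xi)$ we have
\begin{equation}\label{diag}
 -r^1+\xi b^1+\xi r^0-\xi^2b^0=\tfrac12p_k(\xi)^2\re\nu(\xi).
\end{equation}
\item[(2)] The others come from $F$ and have $\sigma\ne0$. For them
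$r^1=\sum_j\xi_jr_j$ with $r_j$ of weight $\mu_k^2$. Also $e^n=0$ unless
$\im\nu(0)<0$ and $|k|\le1$, in which case
$e^n=\sum_{i,j}(\xi_i-\xi_j)e_{ij}$ with smooth $e_{ij}$ supported in $I_0^4$.
\end{itemize}
\end{lem}

The proof is postponed to the appendix.

\section{A priori estimate}\label{sec_apr}

Let $\|\varphi\|_{H^3}\le\eps$, and let $u\in C([0,T];H^3)$ solve \eqref{nls}.
For $0<\delta\le\eps$ we put
\[
 \gamma_k^2=\sum_le^{-||k|-|l||/L}\mu_l^6\|P_l\varphi\|_{L^2}^2,\qquad
 c_k=\mu_k^{-3}\gamma_k+\delta\mu_k^{-5/2}.
\]
No constant below depends on $\delta$. We have
$\sum\gamma_k^2\lesssim\eps^2$ and $\|P_k\varphi\|_{L^2}\le c_k$. Also
$c_l\sim c_k$ if $\mu_l\sim\mu_k$, and
\begin{equation}\label{env}
 \mu_k^{5/2}c_k\ \text{ is non-increasing in }|k|,\qquad
 \mu_k^{5/2}c_k\lesssim\eps .
\end{equation}

We treat three cases at once. In the cases (D1) and (D2), $T$ is arbitrary and
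every compact interval $J\subset[0,T]$ is called admissible. In the case (L),
which is intended for Theorem \ref{thm_life}, we assume $T\le\eta^2\eps^{-8}$
and call $J\subset[0,T]$ admissible if $|J|\le\eta\eps^{-6}$. Consider the
bounds
\begin{align}
 \sup_{t\in[0,T]}\|u_k(t)\|_{L^2}^2+\|K_{k,0}\|_{L^1([0,T]\times\R)}
 &\le4c_k^2,\label{H1}\\
 \|\pa_x(u_k\cc{u_l^h})\|_{L^2(J\times\R)}^2
 &\le M^2(\mu_k+\mu_l)c_k^2c_l^2,\label{H2}\\
 \|u_k\|_{L^6(J\times\R)}^6&\le M\mu_k^{1-d}c_k^4,\label{H3}
\end{align}
for all $k,l\in\Z$, $h\in\R$ and admissible $J$. The bound \eqref{H3} is
required only for neutral $k$, and it is omitted altogether in the case (D2).

\begin{lem}\label{lem_apr}
There are $M\ge1$ and $\eta,\eps_0>0$, depending only on $N$, such that for
$\eps\le\eps_0$ the bounds \eqref{H1}--\eqref{H3} imply the same bounds with
their right-hand sides multiplied by $3/4$.
\end{lem}

We shall choose $M$, $\eta$ and $\eps_0$ in this order. We write $\lesssim_M$
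when the constant may depend on $M$; a factor $\eps$ then absorbs such a
constant. Unless otherwise stated, norms are taken over $J\times\R$ with $J$
admissible.

\subsection{Consequences of the assumed bounds}
From \eqref{H2} and \eqref{wro} we get
\begin{equation}\label{null}
 \op N(u_k,u_l)\lesssim_M(\mu_k+\mu_l)^{1/2}c_kc_l .
\end{equation}
If $|k-l|\ge3$, the frequencies of $u_k\cc{u_l^h}$ have size
$\gtrsim\mu_k+\mu_l$, whence
\begin{equation}\label{bil}
 \sup_h\|u_ku_l^h\|_{L^2}\lesssim_M(\mu_k+\mu_l)^{-1/2}c_kc_l .
\end{equation}
We shall apply to $\rho=|u_k|^2$, at fixed time, the Gagliardo--Nirenberg
inequalities
\begin{equation}\label{GN}
 \|\rho\|_4^4\lesssim\|\rho\|_1^2\|\rho_x\|_2^2,\quad
 \|\rho\|_3^3\lesssim\|\rho\|_1\|\rho\|_2\|\rho_x\|_2,\quad
 \|\rho\|_3^3\lesssim\|\rho\|_1^{5/3}\|\rho_x\|_2^{4/3}.
\end{equation}
Bernstein's inequality and the first of these give
\begin{equation}\label{L8}
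 \|u_k\|_{L^\infty}\lesssim\mu_k^{1/2}c_k,\qquad
 \|u_k\|_{L^8}\lesssim_M\mu_k^{1/8}c_k .
\end{equation}

For every $k$, the function $u_k$ is obtained from $w_k$ by a multiplier of
weight $1$. If $k$ is damped, then $K_{k,0}=2|w_k|^4$. Hence \eqref{H1} and the
second inequality in \eqref{GN} yield
\begin{equation}\label{L4}
 \|u_k\|_{L^4([0,T]\times\R)}^2\lesssim c_k,\qquad
 \|u_k\|_{L^6}^6\lesssim_M\mu_k^{1/2}c_k^5\lesssim\eps\mu_k^{-2}c_k^4 .
\end{equation}
In particular, \eqref{H3} holds for all damped $k$ if $\eps_0$ is small.

Next suppose that \eqref{double} holds, and let $k,l$ range over a fixed finite
set. By \eqref{H1}, we have $\|w_k(D-\xi_0)w_k\|_{L^2}\lesssim c_0$, whether $k$
is neutral or damped. By \eqref{null}, we have $\op N(w_k,w_l)\lesssim_Mc_0^2$.
Applying \eqref{semi} to $f=e^{-i\xi_0x}w_k$ and $g=e^{-i\xi_0x}w_l^h$, we
obtain
\begin{equation}\label{seminull}
 \sup_h\|w_l^h\,(D-\xi_0)w_k\|_{L^2}\lesssim c_0 .
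\end{equation}
The same bound follows with $w_k,w_l$ replaced by $u_k,u_l$, or with $w_l$
replaced by $\pa_xw_l$. We deduce that, in all cases,
\begin{equation}\label{K}
 \|K_{k,n}\|_{L^1}\lesssim\mu_k^nc_k^2,\qquad n=0,1 .
\end{equation}
Indeed, for $n=1$ we use Bernstein's inequality in $L^4$ if $k$ is damped. If
$k$ is neutral, we use $|K_{k,1}|\le2|z_kw_k||z_k\pa_xw_k|$ and
\eqref{seminull}.

Finally, consider a sextic form whose arguments are translates of blocks $u_l$
with $\mu_l\sim\mu_k$. If $m$ has weight $\mu_k^2$, then \eqref{null},
\eqref{L8} and \eqref{env} give
\begin{equation}\label{six1}
 \|\Lambda[(\xi_i-\xi_j)m]\|_{L^1}\lesssim_M\mu_k^3c_k^6
 \lesssim\eps^2\mu_kc_k^4 .
\end{equation}
In the cases (D1) and (L), H\"older's inequality and \eqref{H3} give
\begin{equation}\label{six2}
 \|\Lambda[m]\|_{L^1}\lesssim M\mu_k^{r+1-d}c_k^4
 \qquad\text{if $m$ has weight }\mu_k^r.
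\end{equation}
In the case (D2), \eqref{six2} still holds provided that $m$ is of order $r$ and
vanishes at $(\xi_0,\dots,\xi_0)$. This is clear if all the blocks involved are
damped. Otherwise $k$ is bounded, and we write $m=\sum(\xi_j-\xi_0)m_j$. Then
\eqref{seminull} and \eqref{L8} give the better bound
$\|\Lambda[m]\|_{L^1}\lesssim_Mc_0^5$.

\subsection{Corrected balance laws}
Let $R_{k,n}$, $B_{k,n}$ and $E'_{k,n}$ be the sums of $\re\Lambda[r^n]$,
$\re\Lambda[b^n]$ and $\re\Lambda[e^n]$, respectively, over the forms in Lemma
\ref{lem_div}, all arguments being $v_k$. We put
\[
 a_{k,n}=\rho_n[u_k]-B_{k,n},\qquad f_{k,n}=\rho_{n+1}[u_k]-R_{k,n}.
\]
By \eqref{law}, \eqref{dt} and \eqref{div},
\begin{equation}\label{bal}
 \pa_ta_{k,n}+\pa_xf_{k,n}=-K_{k,n}+E'_{k,n}+E_{k,n},
\end{equation}
where $E_{k,n}$ consists of the three kinds of terms listed below. We claim that
\begin{equation}\label{E}
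 \|E_{k,n}\|_{L^1}\lesssim_M\eps^2\mu_k^nc_k^2 .
\end{equation}

(a) \emph{The contribution of $N(u,u_x)-N(v_k,\pa_xv_k)$ to $S_n$.} It is a sum
of forms of weight $\mu_k^n\mu_{k_1}\mu_{k_2}\mu_{k_3}$ in
$u_k,u_{k_1},u_{k_2},u_{k_3}$, with $k_j\not\approx k$ for some $j$. We may
assume that $\mu_{k_1}$ is the largest of the three, so that
$\mu_{k_1}\gtrsim\mu_k$. Lemma \ref{lem_pair} allows us to use \eqref{bil}
twice, with a total gain of $\mu_{k_1}^{-1}$. By \eqref{env}, the sum is
\[
 \lesssim_M\mu_k^nc_k\Bigl(\sum_{\mu_{k_1}\gtrsim\mu_k}c_{k_1}\Bigr)
 \Bigl(\sum_l\mu_lc_l\Bigr)^2\lesssim\eps^2\mu_k^nc_k^2 .
\]

(b) \emph{The forms $\Lambda[\Pi_jq_j^n]$.} By \eqref{null}, their $L^1$ norms
are $\lesssim_M\mu_k^{2+n}c_k^4$, which suffices.

(c) \emph{The forms $\Lambda[b^n]$ with one argument replaced by
$-i\sum_{l\approx k}P_lN(u,u_x)$.} Expand $N$ into blocks
$u_{k_1},u_{k_2},u_{k_3}$. The terms with $||k_j|-|k||\le6L$ for all $j$ are
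sextic forms of weight $\mu_k^{4+n}$. In the case (D2) they are of order $4+n$,
and their symbols vanish at $(\xi_0,\dots,\xi_0)$ because $\nu(\xi_0)=0$. So
\eqref{six2} bounds them by
$CM\mu_k^{5+n}c_k^4\lesssim_M\eps^2\mu_k^nc_k^2$. In each of the remaining
terms, two of $k_1,k_2,k_3$ differ by at least $3$, by Lemma \ref{lem_pair}. We
apply \eqref{bil} to this pair and put the other four factors in $L^8$. The sum
is
\[
 \lesssim_M\mu_k^{1+n}(\mu_k^{1/8}c_k)^3\Bigl(\sum_l\mu_l^{9/8}c_l\Bigr)^3
 \lesssim\eps^4\mu_k^nc_k^2 .
\]
This proves \eqref{E}.

The term $E'_{k,n}$ is present only if $\im\nu(0)<0$ and $|k|\le1$. It then
involves only $u_{-1},u_0,u_1$, which are damped. If $[0,T]$ is the union of
$n_0$ admissible intervals, then \eqref{null} and \eqref{L4} give
\begin{equation}\label{E'}
 \|E'_{k,n}\|_{L^1(J\times\R)}\lesssim_M\eps c_k^2,\qquad
 \|E'_{k,n}\|_{L^1([0,T]\times\R)}\lesssim_Mn_0^{1/2}\eps c_k^2 .
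\end{equation}

Since $\mu_k\|v_k\|_{L^\infty}^2\lesssim\eps^2$, we may also bound two of the
four factors in the corrections by their suprema. Thus
\begin{equation}\label{two}
 \parbox{0.84\textwidth}{$|B_{k,n}|$ and $|R_{k,n}|$ are dominated by
 superpositions of products of two translates of $|v_k|$, of total mass
 $\lesssim\eps^2\mu_k^n$ and $\lesssim\eps^2\mu_k^{n+1}$, respectively.}
\end{equation}
Together with \eqref{K}, \eqref{E} and \eqref{E'}, this shows that the balance
law \eqref{bal} satisfies
\begin{equation}\label{bracket}
 [a_{k,n}]\lesssim\mu_k^nc_k^2
\end{equation}
on each admissible interval, with a constant independent of $M$.

\subsection{Proof of Lemma \ref{lem_apr}}\mbox{}

\step{Step 1}{The bilinear estimate}
Apply Lemma \ref{lem_bal} (1) to $(a_{k,1},a_{l,0}^h)$ and to
$(a_{l,1}^h,a_{k,0})$, and add the results. In view of \eqref{mor} and
\eqref{bracket}, we obtain
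\begin{equation}\label{IM}
 \Bigl|\,\|\pa_x(u_k\cc{u_l^h})\|_{L^2}^2+\iint(Y+Y'+Y'')\,dxdt\Bigr|
 \lesssim(\mu_k+\mu_l)c_k^2c_l^2 .
\end{equation}
Here
\[
 Y=-R_{k,1}\rho_0[u_l^h]+(B_{k,1}+R_{k,0})\rho_1[u_l^h]-B_{k,0}\rho_2[u_l^h],
\]
$Y'$ is the same expression with the roles of $(k,u)$ and $(l,u^h)$ exchanged,
and
\[
 Y''=R_{k,1}B^h_{l,0}-B_{k,1}R^h_{l,0}+R^h_{l,1}B_{k,0}-B^h_{l,1}R_{k,0}.
\]

Suppose first that $||k|-|l||\ge6L+3$. Then \eqref{bil} applies to every block
of $v_k$ paired with every block of $v_l$. By \eqref{two},
\[
 \|Y+Y'+Y''\|_{L^1}\lesssim\eps^2(\mu_k+\mu_l)^2\sup_{h'}\|v_kv_l^{h'}\|_{L^2}^2
 \lesssim_M\eps^2(\mu_k+\mu_l)c_k^2c_l^2 .
\]

Suppose next that $||k|-|l||<6L+3$. Then $Y''$ is octic of weight $\mu_k^4$, and
\eqref{L8} gives
$\|Y''\|_{L^1}\lesssim_M\mu_k^5c_k^8\lesssim\eps^4\mu_kc_k^4$. The function $Y$
is the real part of a sum of sextic forms in
$(v_k,v_k,v_k,v_k,v_l^h,v_l^h)$.

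Those coming from $F$ have $\sigma\ne0$, and their symbols can be written as
$\sum_j\xi_jm_j$ with $m_j$ of weight $\mu_k^2$. This follows from Lemma
\ref{lem_div} (2) for the term containing $\rho_0$, and from the factor
$\xi_5+\xi_6$ in the symbols of $\rho_1$ and $\rho_2$ for the others. Now use
\eqref{charge}. The multiples of $\Delta$ integrate to zero in $x$, and the rest
is estimated by \eqref{six1}.

The remaining sextic form has a symbol of order $3$. By \eqref{diag}, its value
on the diagonal is
\[
 \tfrac12s(\xi),\qquad s:=p_k^2p_l^2\re\nu .
\]
Subtracting $\frac12s(\xi_1)$, we get a symbol which vanishes on the diagonal
and is again covered by \eqref{six1}. The symbol $s(\xi_1)$ is of order $d$, and
it vanishes at $\xi_1=\xi_0$ in the case (D2). By \eqref{six2}, its contribution
is $\lesssim M\mu_kc_k^4$. The same argument applies to $Y'$.

In both situations we conclude that
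\[
 \|\pa_x(u_k\cc{u_l^h})\|_{L^2}^2\le CM(\mu_k+\mu_l)c_k^2c_l^2
\]
for small $\eps_0$, with $C$ independent of $M$. This improves \eqref{H2} if $M$
is large.

\step{Step 2}{The $L^6$ estimate}
Let $k$ be neutral. In the case (D1), take $l=k$ and $h=0$ in \eqref{IM}, and
put $y_k=\bigl(\chi_k^4(\re\nu)^{1/6}\bigr)(D)u$. The symbol of $|y_k|^6$ is of
order $d$ and equals $p_k^4\re\nu=s$ on the diagonal. Subtracting this symbol
instead of $s(\xi_1)$ in Step 1, we find that
\[
 \Bigl|\iint(Y+Y'+Y'')\,dxdt-\|y_k\|_{L^6}^6\Bigr|\lesssim_M\eps^2\mu_kc_k^4 .
\]
Both $\|y_k\|_{L^6}^6$ and the first term in \eqref{IM} are non-negative, so
$\|y_k\|_{L^6}^6\lesssim\mu_kc_k^4$. Since $u_k$ is obtained from $y_k$ by a
multiplier of weight $\mu_k^{-d/6}$, we have
$\|u_k\|_{L^6}^6\lesssim\mu_k^{1-d}c_k^4$. This improves \eqref{H3} if $M$ is
large. We now fix $M$.

In the case (L) we use the third inequality in \eqref{GN} and H\"older's
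inequality in time:
\[
 \|u_k\|_{L^6}^6\lesssim_M|J|^{1/3}\mu_k^{2/3}c_k^6
 \lesssim\eta^{1/3}\mu_k^{-2}c_k^4 .
\]
This improves \eqref{H3} if $\eta$ is small.

\step{Final step}{The mass estimate}
We can take $n_0=1$ in the cases (D1) and (D2), and $n_0\le1+\eta\eps^{-2}$ in
the case (L). Integrate \eqref{bal} with $n=0$ over $[0,t]\times\R$. By
\eqref{E}, \eqref{E'} and \eqref{two},
\[
 \|u_k(t)\|_{L^2}^2+\int_0^t\!\!\int K_{k,0}\,dxd\tau
 \le\bigl(1+C_M(n_0\eps^2+n_0^{1/2}\eps)\bigr)c_k^2\le\tfrac32c_k^2
\]
if $\eta$ and $\eps_0$ are small. As $K_{k,0}\ge0$, the left-hand side of
\eqref{H1} is at most $3c_k^2$. \qed

\section{Proof of Theorems \ref{thm_main} and \ref{thm_life}}\label{sec_proof}

We use the following special case of the local theory in \cite[Theorem 2]{IT3}.

\begin{lem}\label{lem_loc}
Let $N$ be a polynomial in $(u,\cc u,u_x,\cc{u_x})$ with no term of degree less
than three. There are $\eps_1,T_0>0$ such that \eqref{nls} has a solution in
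$C([0,T_0];H^3)$ whenever $\|\varphi\|_{H^3}\le\eps_1$. If $\varphi$ belongs to
every $H^s$, then so does this solution.
\end{lem}

Solutions in $C([0,T];H^3)$ are unique, by the gauge argument of \cite{HO}.
Indeed, the difference $w$ of two solutions satisfies
$\op Lw=q_1w_x+q_2\cc{w_x}+O(|w|)$, where $q_1,q_2$ are at least quadratic in
the two solutions and their first derivatives. The function
$\phi=-2\int_{-\infty}^x\re q_1$ is bounded together with $\phi_t$, and
integration by parts gives
$\frac{d}{dt}\int e^\phi|w|^2dx\le C\int e^\phi|w|^2dx$.

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_life}]
Let $u\in C([0,T];H^3)$ be a solution, with $T\le\eta^2\eps^{-8}$ in the case
(L). Fix $\delta>0$. For $T'\le T$, let $X(T')$ be the supremum of the ratios of
the two sides of \eqref{H1}--\eqref{H3}, with $T$ replaced by $T'$.

We check that $X$ is continuous. We have $\|u_k(t)\|_{L^2}=O(\mu_k^{-3})$ and
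$c_k\ge\delta\mu_k^{-5/2}$. So Bernstein's inequality shows that the integrands
in time in \eqref{H1}--\eqref{H3}, divided by the right-hand sides, are bounded
uniformly in $t,k,l,h$. The functions $c_k^{-1}\|u_k(t)\|_{L^2}$ are
equicontinuous, since $u\in C([0,T];H^3)$. Thus $X$ is continuous, and
$X(0)\le1/4$. By Lemma \ref{lem_apr}, $X(T')\le1$ implies $X(T')\le3/4$. Hence
$X(T)\le3/4$.

Letting $\delta\to0$, we obtain the estimates of Section \ref{sec_apr} with
$c_k=\mu_k^{-3}\gamma_k$. In particular,
\[
 \|u(t)\|_{H^3}^2\lesssim\sum_k\mu_k^6\|u_k(t)\|_{L^2}^2\lesssim\eps^2 .
\]
If $\eps_0$ is small, Lemma \ref{lem_loc} allows us to continue the solution up
to $t=\eta^2\eps^{-8}$ in the case (L), and for all time in the cases (D1) and
(D2). This proves Theorem \ref{thm_life}.

In the cases (D1) and (D2), the estimates hold with $J=[0,\infty)$. Summing
\eqref{L8} gives the $L^8$ bound. For each $k$, the function
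$\|u_k(t)\|_{L^8}^8$ is integrable and uniformly continuous in $t$, so it tends
to zero. By Bernstein's inequality, $\|u_k(t)\|_{W^{2,\infty}}\to0$. Since
$\sum\mu_k^{5/2}c_k<\infty$, it follows that $\|u(t)\|_{W^{2,\infty}}\to0$.

Finally suppose that $\im\nu<0$ everywhere, so that every index is damped. By
\eqref{L4} and \eqref{two}, $a_{k,0}$ and $f_{k,0}$ belong to
$L^2((0,\infty)\times\R)$. Lemma \ref{lem_bal} (2) yields
$\int a_{k,0}(t,x)\,dx\to0$. Also
$\|B_{k,0}(t)\|_{L^1}\lesssim\mu_k\|v_k(t)\|_{L^\infty}^2c_k^2\to0$. Therefore
$\|u_k(t)\|_{L^2}\to0$ for each $k$, and $\|u(t)\|_{H^3}\to0$ by dominated
convergence.
\end{proof}

\section{Proof of Theorem \ref{thm_inst}}\label{sec_inst}

We construct a small soliton whose amplitude grows slowly. As in the study of
blow-up (see e.g.\ \cite{RS}), we combine an accurate approximate profile with
an energy estimate. The notation of this section is independent of the previous
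ones.

Write $N=-|u|^2u+G_1(u)$, $\jb{f,g}=\re\int f\cc g$ and $\Gamma=1+y\pa_y$. Let
$Q(y)=\sech y$ and
\begin{gather*}
 \op Hw=L_+\re w+iL_-\im w,\\
 L_+=-\tfrac12\pa_y^2+\tfrac12-3Q^2,\qquad L_-=-\tfrac12\pa_y^2+\tfrac12-Q^2 .
\end{gather*}
We recall from \cite{We} that, on even real functions, $L_+$ is invertible, the
kernel of $L_-$ is spanned by $Q$, and both operators are coercive in $H^1$ on
the orthogonal complement of $Q$. Their inverses preserve the Schwartz class.

If $u=Ae^{i\theta}Z(\tau,y)$ with $y=A(t)x$ and $d\tau/dt=A^2=:b$, then
\eqref{nls} becomes
\begin{equation}\label{Zeq}
 iZ_\tau+ia\Gamma Z-\theta_\tau Z+\tfrac12Z_{yy}+|Z|^2Z=bG_1(Z),
 \qquad a=\frac{b_\tau}{2b}.
\end{equation}

\step{Step 1}{An approximate solution}
For an integer $n\ge3$ we substitute
\[
 \theta_\tau=\tfrac12,\qquad a=\sum_{j=1}^n\alpha_jb^j,\qquad
 Z=W:=Q+\sum_{j=1}^nb^jW_j
\]
into \eqref{Zeq}, with $W_\tau=2ab\,\pa_bW$. The terms of order $b^j$ give
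$-\op HW_j+i\alpha_j\Gamma Q=g_j$. Here $g_j$ is an even Schwartz function
determined by the $W_i,\alpha_i$ with $i<j$, and $g_1=G_1(Q)$. Since
$\int Q\,\Gamma Q=1$, the choice $\alpha_j=\int Q\im g_j$ gives an even Schwartz
solution $W_j$ with $\jb{W_j,iQ}=0$. In particular,
\[
 \alpha_1=\im(\lambda_4+\lambda_5)\int Q^2Q_y^2+\im\lambda_7\int Q^6
 =\tfrac4{15}\im(\lambda_4+\lambda_5+4\lambda_7)>0 .
\]
We restrict $b$ to an interval $(0,b_*]$, with $b_*$ small depending on $n$. Then
$\frac12\alpha_1b\le a\le2\alpha_1b$, the error in \eqref{Zeq} has $H^3$ norm at
most $b^n$, and $\|W-Q\|_{H^5}\le Cb$. Here and below, the constants do not
depend on $n$.

Given $b_0\in(0,b_*)$, let $b$ solve $db/dt=2ab^2$ with $b(0)=b_0$. It reaches
$b_*$ at a time $t_*\le(2\alpha_1b_0^2)^{-1}$. Let $u$ be the solution with the
data $\varphi(x)=A(0)W(A(0)x)$, where $W$ is taken at $b=b_0$. Note that $u$ is
even and that $\|\varphi\|_{H^3}\sim b_0^{1/4}$.

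\step{Step 2}{The equation for the error}
Define $\theta$ continuously by the conditions $\theta(0)=0$ and $\int ZQ>0$, and
write $Z=W+w$, $\theta_\tau=\frac12+\beta$. Then $w(0)=0$ and $\jb{w,iQ}=0$. We
work on an initial time interval on which $b\le b_*$ and
\begin{equation}\label{boot}
 \|w\|:=\|w\|_{H^3}\le b .
\end{equation}
There $\theta$ is well defined and $\|u\|_{H^3}\lesssim b_*^{1/4}$. By Lemma
\ref{lem_loc}, $u$ belongs to every $H^s$. From \eqref{Zeq} we get
\begin{equation}\label{weq}
 w_\tau=(-i\op Hw-i\beta Q)-a\Gamma w+R,
\end{equation}
where
\begin{align*}
 R={}&-i\beta(Z-Q)+i\bigl(|Z|^2Z-|W|^2W-2Q^2w-Q^2\cc w\bigr)\\
 &-ib\bigl(G_1(Z)-G_1(W)\bigr)+\Psi,\qquad\|\Psi\|_{H^3}\le b^n .
\end{align*}
Pairing \eqref{weq} with $iQ$, we find $|\beta|\lesssim\|w\|+b^n$. Put
$v=\pa_y^3w$ and $\omega=b\|w\|+b^n$. The Leibniz rule and \eqref{boot} give
\begin{equation}\label{R}
 \|R\|_{H^2}+\|\pa_y^3R+ib(q_1v_y+q_2\cc{v_y})\|_{L^2}\lesssim\omega,
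\end{equation}
where $q_1=\lambda_4Z\cc{Z_y}+2\lambda_5\cc ZZ_y$ and $q_2=\lambda_4ZZ_y$.

\step{Step 3}{The energy estimate}
Since $\op H$ is symmetric and $\op H(iQ)=0$, the first term on the right of
\eqref{weq} does not contribute to the derivatives of $\jb{\op Hw,w}$,
$\jb{w,Q}$ and $\jb{\op H(i\op Hw),i\op Hw}$. Hence it does not contribute to
that of
\[
 \op E_0=\jb{\op H(i\op Hw),i\op Hw}+C_1\bigl(\jb{\op Hw,w}+C_2\jb{w,Q}^2\bigr).
\]
We can write $\op E_0=\frac18\|v\|_{L^2}^2+\op B(w,w)$. Apart from the multiple
of $\jb{w,Q}^2$, the symmetric form $\op B$ is a sum of integrals with constant
or Schwartz coefficients and with at most two derivatives on each argument. We
fix $C_2$ and then $C_1$ large. By the coercivity of $L_\pm$ and interpolation,
$\op E_0\sim\|w\|^2$.

To avoid the loss of a derivative, we introduce
\[
 \phi=-2b\int_{-\infty}^y\re q_1\,dy',\qquad
 \op E=\frac18\int e^\phi|v|^2dy+\op B(w,w).
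\]
As $|\phi|+|\phi_y|\lesssim b$, we still have $\op E\sim\|w\|^2$. In the original
variables,
$\phi=-2\int_{-\infty}^x\re(\lambda_4u\cc{u_x}+2\lambda_5\cc uu_x)$. Therefore,
by the equation for $u$,
\begin{equation}\label{phit}
 |\phi_\tau+ay\phi_y|=b^{-1}|\pa_t\phi|
 \lesssim b^{-1}\bigl(\|u_t\|_{L^2}\|u_x\|_{L^2}+\|u\|_{L^2}\|u_{xt}\|_{L^2}\bigr)
 \lesssim b .
\end{equation}

We now compute $\op E_\tau$ from \eqref{weq}. The first term on the right of
\eqref{weq} acts only on $\op E-\op E_0=\frac18\int(e^\phi-1)|v|^2$, and gives
\[
 \frac18\int e^\phi\phi_y\im(\cc vv_y)\,dy+O(\omega\|w\|).
\]
By \eqref{R} and integration by parts, the term $R$ gives
\[
 \frac18\int e^\phi\,2b\re q_1\,\im(\cc vv_y)\,dy+O(\omega\|w\|).
\]
The two integrals cancel by the choice of $\phi$. The term $-a\Gamma w$ and the
derivative of $e^\phi$ together give
\[
 \frac18\int e^\phi(\phi_\tau+ay\phi_y)|v|^2dy+O(b\|w\|^2),
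\]
which is $O(b\|w\|^2)$ by \eqref{phit}. No decay of $w$ is needed here, since
$\Gamma$ only records the dilation and this last computation can be done in the
variable $x$. Consequently,
\[
 \op E_\tau\lesssim b\,\op E+b^n\op E^{1/2}\lesssim b\,\op E+b^{2n-1}.
\]

\step{Final step}{Closing the bootstrap}
Since $b_\tau\ge\alpha_1b^2$, we have
\[
 \frac{d\op E}{db}\le C_*\Bigl(\frac{\op E}{b}+b^{2n-3}\Bigr),\qquad
 \op E\big|_{b=b_0}=0,
\]
with $C_*$ independent of $n$ and $b_0$. Fix $n\ge3$ with $2n-2\ge C_*+1$. Then
$\op E\le C_*b^{2n-2}$, so that $\|w\|\le b/2$ if $b_*$ is small. By continuity
and Lemma \ref{lem_loc}, the solution exists and satisfies \eqref{boot} up to the
time $t_*\lesssim b_0^{-2}$. At that time
$\|u\|_{L^2}^2=b_*^{1/2}\|Z\|_{L^2}^2\ge b_*^{1/2}$. Taking for $b_0$ a small
multiple of $\eps^4$, we obtain Theorem \ref{thm_inst} with
$\delta_0=b_*^{1/4}$. \qed

\appendix
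\section{Proof of Lemma \ref{lem_div}}

Each monomial of $N$ is a cubic form $\Lambda[g]$, where $g$ is a polynomial of
degree at most three. Put $\iota_4=-1$ and
$\zeta=\iota_1\xi_1+\iota_2\xi_2+\iota_3\xi_3$. Since $u_k=P_kv_k$, the
contribution of this monomial to $S_n$ is $2\im\Lambda[s^n](v_k,v_k,v_k,v_k)$
with
\[
 s^n=\Bigl(\frac{\zeta+\xi_4}2\Bigr)^np_k(\zeta)p_k(\xi_4)\,g(\xi_1,\xi_2,\xi_3).
\]
This symbol is of order $3+n$.

\subsection{The gauge-invariant part}
We write all of $G$ with the signs $(1,-1,1)$, so that
$g(\xi,\xi,\xi)=\nu(\xi)$. Let $m^n$ be the symmetrization, under
$\xi_1\leftrightarrow\xi_3$ and $\xi_2\leftrightarrow\xi_4$, of
\begin{multline*}
 -is^n(\xi_1,\xi_2,\xi_3,\xi_4)+i\,\cc{s^n(\xi_2,\xi_1,\xi_4,\xi_3)}\\
 +2Z_k(\xi_1)Z_k(\xi_2)W_k(\xi_3)W_k(\xi_4)\Bigl(\frac{\xi_3+\xi_4}2\Bigr)^n .
\end{multline*}
Then $\Lambda[m^n]=2\im\Lambda[s^n]+K_{k,n}$. The symbol $m^n$ is of order $3+n$.
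It vanishes on the diagonal, because $W_k^2Z_k^2=-p_k^2\im\nu$. By symmetry,
$\pa_1m^n=\pa_3m^n=-\pa_2m^n=-\pa_4m^n$ on the diagonal.

We use $\xi_2$, $p=\xi_1-\xi_2$, $q=\xi_3-\xi_2$ and $\Delta$ as coordinates. The
restriction of $m^n$ to $\Delta=0$ is $m^n(\xi_2+p,\xi_2,\xi_2+q,\xi_2+p+q)$,
which vanishes to second order at $p=q=0$. By Taylor's formula,
\[
 m^n=\Delta m_0+p^2m_1+pq\,m_2+q^2m_3,
\]
with $m_0$ of order $2+n$ and $m_1,m_2,m_3$ of order $1+n$. Now
$p^2=p\Delta-\Pi_1$ and $q^2=q\Delta-\Pi_2$, while $\Omega+2pq$ is the product of
$\Delta$ and a linear function. This gives \eqref{div} with $e^n=0$.

Differentiating \eqref{div} in $\xi_1$ at $(\xi,\xi,\xi,\xi)$, we get
$\pa_1m^n=i(r^n-\xi b^n)$. On the other hand, fix $\xi$ and put
$\theta_j=\xi_j-\xi$. From the definition of $m^n$,
\[
 m^1-\xi m^0=\frac{p_k(\xi)^2}{2}\Bigl(-i\nu(\theta_1+\theta_3)
 +i\cc\nu(\theta_2+\theta_4)-\im\nu\sum_j\theta_j\Bigr)+O(|\theta|^2),
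\]
where $\nu=\nu(\xi)$. The coefficient of $\theta_1$ is $-\frac i2p_k^2\re\nu$.
Comparing the two expressions, we obtain \eqref{diag}.

\subsection{The part without gauge invariance}
For a monomial of $F$ we put $m^n=-2is^n$. Then $\sigma\in\{2,-2,-4\}$. We write
$\Xi=(\xi_1,\dots,\xi_4)$ and claim that
\begin{equation}\label{Theta}
 \Theta:=\Delta^4+\Omega^2+\Pi_1^2+\Pi_2^2\sim|\Xi|^4 .
\end{equation}
By homogeneity it suffices to show that $\Theta$ vanishes only at the origin. If
$\Pi_1=\Pi_2=0$, then three of the variables have a common value $\xi$. Let
$\sigma'$ be the sum of their signs, and let $\xi'$ and $\iota'$ be the remaining
variable and its sign. Then $\Delta=0$ gives $\xi'=-\iota'\sigma'\xi$, and hence
\[
 \Omega=\sigma'\xi^2+\iota'\sigma'^2\xi^2=\iota'\sigma'\sigma\,\xi^2 .
\]
Since $\sigma'$ is odd and $\sigma\ne0$, the condition $\Omega=0$ forces $\Xi=0$.
This proves \eqref{Theta}.

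If $\im\nu(0)<0$, let $\psi$ be a smooth function supported in $I_0^4$ and equal
to $1$ near the origin. Otherwise let $\psi=0$. We divide
$\tilde m=(1-\psi)m^n$ by setting
\[
 ir^n=\frac{\tilde m\Delta^3}{\Theta},\qquad
 -\frac i2b^n=\frac{\tilde m\Omega}{\Theta},\qquad
 q_j^n=\frac{\tilde m\Pi_j}{\Theta},\qquad r_j=\frac{\xi_jr^1}{|\Xi|^2}.
\]
If $|k|\ge2$ or $\im\nu(0)<0$, then $|\Xi|\gtrsim\mu_k$ on the support of
$\tilde m$. In this case these symbols are smooth, and their orders give the
required weights. If $|k|\le1$ and $\im\nu(0)=0$, then
$\tilde m=O(|\Xi|^{3+n})$ at the origin by \eqref{Z}. Decompose the symbols
smoothly into pieces supported where $|\Xi|\sim2^{-j}$. Each piece with $j\ge0$
has weight $2^{-j}$, so the sums have weight $1$.

It remains to treat $\psi m^n$, which vanishes unless $\im\nu(0)<0$ and
$|k|\le1$. By \eqref{weak} we have $g(0)=0$, so $m^n=O(|\Xi|^{1+n})$. Thus
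$m^n=\sum_j\xi_jm_j$ with smooth $m_j=O(|\Xi|^n)$, and \eqref{charge} gives
\[
 \psi m^n=\Delta\,\frac{\psi}{\sigma}\sum_jm_j
 +\sum_{i,j}(\xi_j-\xi_i)\frac{\iota_i\psi m_j}{\sigma}.
\]
We absorb the first term into $i\Delta r^n$ and take the second as $e^n$. For
$n=1$ the addition to $r^1$ is smooth and vanishes at the origin, so it has the
form $\sum_j\xi_jr_j$ as well. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{CGT} J.~Colliander, M.~Grillakis and N.~Tzirakis,
{\em Tensor products and correlation estimates with applications to nonlinear
Schr\"odinger equations,} Comm. Pure Appl. Math. {\bf 62} (2009), 920--968.

\bibitem{HN} N.~Hayashi and P.~I.~Naumkin,
{\em Asymptotics of small solutions to nonlinear Schr\"odinger equations with
cubic nonlinearities,} Int. J. Pure Appl. Math. {\bf 3} (2002), 255--273.

\bibitem{HNS} N.~Hayashi, P.~I.~Naumkin and H.~Sunagawa,
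{\em On the Schr\"odinger equation with dissipative nonlinearities of derivative
type,} SIAM J. Math. Anal. {\bf 40} (2008), 278--291.

\bibitem{HO} N.~Hayashi and T.~Ozawa,
{\em Remarks on nonlinear Schr\"odinger equations in one space dimension,}
Differential Integral Equations {\bf 7} (1994), 453--461.

\bibitem{IMT} M.~Ifrim, R.~Martinez and D.~Tataru,
{\em Global solutions for 1D cubic defocusing dispersive equations, Part V: low
regularity NLS,} arXiv:2608.17156.

\bibitem{IT1} M.~Ifrim and D.~Tataru,
{\em Global solutions for 1D cubic defocusing dispersive equations: Part I,}
Forum Math. Pi {\bf 11} (2023); arXiv:2205.12212.

\bibitem{IT2} M.~Ifrim and D.~Tataru,
{\em Long time solutions for 1D cubic dispersive equations, Part II: the
focusing case,} arXiv:2210.17007.

\bibitem{IT3} M.~Ifrim and D.~Tataru,
{\em Global solutions for 1D cubic dispersive equations, Part III: the
quasilinear Schr\"odinger flow,} Invent. Math. (2025); arXiv:2306.00570
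(theorem numbers refer to the arXiv version).

\bibitem{IT4} M.~Ifrim and D.~Tataru,
{\em Global solutions for 1D cubic defocusing dispersive equations, Part IV:
general dispersion relations,} arXiv:2410.10052.

\bibitem{LNSS1} C.~Li, Y.~Nishii, Y.~Sagawa and H.~Sunagawa,
{\em On the derivative nonlinear Schr\"odinger equation with weakly dissipative
structure,} J. Evol. Equ. {\bf 21} (2021); arXiv:2004.12075.

\bibitem{LNSS2} C.~Li, Y.~Nishii, Y.~Sagawa and H.~Sunagawa,
{\em Upper and lower $L^2$-decay bounds for a class of derivative nonlinear
Schr\"odinger equations,} Discrete Contin. Dyn. Syst. {\bf 42} (2022);
arXiv:2204.07320.

\bibitem{PV} F.~Planchon and L.~Vega,
{\em Bilinear virial identities and applications,}
Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 42} (2009), 261--290.

\bibitem{RS} P.~Rapha\"el and J.~Szeftel,
{\em Existence and uniqueness of minimal blow-up solutions to an inhomogeneous
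mass critical NLS,} J. Amer. Math. Soc. {\bf 24} (2011), 471--546.

\bibitem{SS} Y.~Sagawa and H.~Sunagawa,
{\em The lifespan of small solutions to cubic derivative nonlinear
Schr\"odinger equations in one space dimension,} Discrete Contin. Dyn. Syst.
{\bf 36} (2016); arXiv:1511.03126.

\bibitem{Tao} T.~Tao,
{\em Global regularity of wave maps. II. Small energy in two dimensions,}
Comm. Math. Phys. {\bf 224} (2001), 443--544.

\bibitem{We} M.~I.~Weinstein,
{\em Modulational stability of ground states of nonlinear Schr\"odinger
equations,} SIAM J. Math. Anal. {\bf 16} (1985), 472--491.

\bibitem{Zhou} Y.~Zhou,
{\em $(1+2)$-dimensional radially symmetric wave maps revisit,}
Chinese Ann. Math. Ser. B {\bf 43} (2022), 785--796.

\end{thebibliography}
\end{document}
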